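\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}

\centerline{\Large \bf A variational solution of the Calabi-Yau equation}
\smallskip
\centerline{\Large \bf on the Kodaira-Thurston manifold}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Tosatti and Weinkove that every normalized $T^2$-invariant volume form on the Kodaira-Thurston manifold is the square of a unique compatible symplectic form in the standard class. The solution is written down from the minimizer of a convex functional of quadratic growth, and neither a continuity method nor any estimate for a fully nonlinear equation is needed.
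\end{abstract}

\section{Introduction}

Let $\sigma$ be a volume form on a compact K\"ahler manifold of complex dimension $n$. Yau \cite{Y} proved that every K\"ahler class with the same total volume as $\sigma$ contains exactly one K\"ahler form $\ti{\omega}$ satisfying the Calabi-Yau equation
\begin{equation} \label{CY0}
\ti{\omega}^n = \sigma.
\end{equation}

Donaldson \cite{D} proposed studying (\ref{CY0}) on symplectic four-manifolds whose almost complex structure need not be integrable, and conjectured that Yau's estimates persist there. Results in this direction were obtained by Weinkove \cite{W} for small Nijenhuis tensor, and by Tosatti, Weinkove and Yau \cite{TWY} under a curvature hypothesis. That hypothesis fails on the Kodaira-Thurston manifold, where Tosatti and Weinkove \cite{TW} nevertheless solved the equation for torus-invariant volume forms. Our purpose is to give a simpler proof of their theorem.

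The Kodaira-Thurston manifold $M = S^1 \times (\textrm{Nil}^3/\Gamma)$ is the quotient of $S^1 \times \RR^3$, with coordinates $(t,x,y,z)$, by the transformations
$$(t,x,y,z) \mapsto (t,\ x+l,\ y+m,\ z+n+ly), \qquad l,m,n \in \ZZ.$$
It has the global coframe $dx$, $dt$, $dy$, $\theta$, where $\theta = dz - x\,dy$ and so $d\theta = -dx \wedge dy$. We equip it with the symplectic form and almost complex structure
$$\Omega = dx \wedge dt + dy \wedge \theta, \qquad J(dx) = dt, \quad J(dy) = \theta.$$
As in \cite{TW}, $J$ acts on vectors by the rule $\tau(JU) = -(J\tau)(U)$, and a $2$-form $\omega$ is \emph{compatible} with $J$ if $\omega(\cdot, J\cdot)$ is a Riemannian metric. The form $\Omega$ is compatible with $J$, although $M$ has no K\"ahler structure \cite{Th}. Translations in $t$ and $z$ define an action of $T^2$ which fixes the coframe. Its orbit space is the torus $\TT = \RR^2/\ZZ^2$ with coordinates $(x,y)$.

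We prove the following, which is Theorem 1.1 of \cite{TW}.

\begin{theorem} \label{maintheorem}
For every smooth $T^2$-invariant volume form $\sigma$ on $M$ with $\int_M \sigma = \int_M \Omega^2$, there is exactly one $T^2$-invariant symplectic form $\ti{\omega}$ which is compatible with $J$ and satisfies
\begin{equation} \label{CY1}
[\ti{\omega}] = [\Omega], \qquad \ti{\omega}^2 = \sigma.
\end{equation}
\end{theorem}

Uniqueness is Donaldson's observation \cite{D}, and we include his argument. For existence, \cite{TW} uses a continuity method, a differential inequality for the trace of the metric, Moser iteration, and higher order estimates from \cite{D, W, TWY}. The simplest earlier proof that we know is that of Fino, Li, Salamon and Vezzoni \cite{FLSV} (see also \cite{V}). They reduce (\ref{CY1}) to the Monge-Amp\`ere equation
\begin{equation} \label{MA}
(1+u_{xx})(1+u_{yy}) - u_{xy}^2 = f, \qquad f = \sigma/\Omega^2,
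\end{equation}
on $\TT$ and quote an existence theorem of Li \cite{Li}. The analysis then lies in the solvability of (\ref{MA}). This is usually proved by deforming the equation, which requires a bound on the second derivatives followed by a $C^{2,\alpha}$ estimate for a fully nonlinear equation. One can instead find a weak solution by optimal transport, but smoothness then rests on Caffarelli's regularity theory (see \cite{HO}).

We keep the ansatz of \cite{FLSV}, but work from the start in the coordinates of a partial Legendre transform. In these coordinates the problem is the Euler-Lagrange equation of a uniformly convex functional of quadratic growth, with no constraint on the unknown. A minimizer therefore exists at once. Its difference quotients satisfy one linear equation, which shows both that the minimizer is smooth and that the resulting $2$-form is positive. Beyond basic facts on Sobolev spaces, we quote only Morrey's lemma, the linear Schauder estimates and Hopf's maximum principle.

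The partial Legendre transform is classical; see \cite{Liu} for its history and for an application to interior estimates. The transformed equation is studied by Guan \cite{Gu} and Sawyer and Wheeden \cite{SW}, and in periodic form by Guan and Phong \cite{GP}. Schulz and Liao \cite{SL} obtain regularity from the variational structure of such a transformed equation. In these works the transform serves to prove estimates and regularity. What we have not found in the literature is the existence argument given here, in which the transformed equation is solved first, by minimization, and the transform is shown to be invertible afterwards.

In Section \ref{sectionconvex} we solve the transformed equation. In Section \ref{proofmain} we construct $\ti{\omega}$ and prove uniqueness. Section \ref{questions} contains two closing remarks.

\section{A convex problem for the Calabi-Yau equation} \label{sectionconvex}

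Write $\sigma = f\Omega^2$. Since $\sigma$ is invariant and $\Omega^2 = 2\,dx \wedge dt \wedge dy \wedge dz$, the function $f = f(x,y)$ is smooth on $\TT$. It vanishes nowhere, and the normalization of $\sigma$ gives
\begin{equation} \label{norm}
\int_{\TT} f = 1, \qquad \lambda \le f \le \lambda^{-1} \quad \textrm{for some } \lambda \in (0,1].
\end{equation}
We identify functions on $\TT$ with periodic functions on $\RR^2$. Subscripts denote partial derivatives.

Here is the motivation for the equation we shall solve. Following \cite{FLSV}, look for a solution of the form $dp \wedge dt + dq \wedge \theta$, with $p-x$ and $q-y$ functions on $\TT$. This form is $J$-invariant when $dp \wedge dx + dq \wedge dy = 0$, and its square is $\sigma$ when $dp \wedge dq = f\, dx \wedge dy$. If $(p,y)$ are taken as the independent variables, the first condition is met by putting $x = p + \psi_p$ and $q = y - \psi_y$. The second then becomes (\ref{psi}) below.

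\begin{theorem} \label{thmpsi}
Let $f \in C^{\infty}(\TT)$ satisfy (\ref{norm}). There is a smooth function $\psi = \psi(p,y)$ on $\TT$ such that
\begin{equation} \label{psi}
f(p+\psi_p, y)\,(1+\psi_{pp}) = 1 - \psi_{yy}
\end{equation}
and $1+\psi_{pp}>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a weak solution.} Define
$$G(x,y) = \int_0^x f(r,y)\,dr, \qquad W(p,y,\xi) = \int_0^{\xi} (\xi - r) f(p+r,y)\,dr.$$
The function $W$ is periodic in $(p,y)$, and
$$W_{\xi} = G(p+\xi,y) - G(p,y), \qquad \lambda \le W_{\xi\xi} \le \lambda^{-1}, \qquad \frac{\lambda}{2}\xi^2 \le W \le \frac{1}{2\lambda}\xi^2.$$
Hence the functional
\begin{equation} \label{E}
E(\psi) = \int_{\TT} \Big( W(p,y,\psi_p) + \frac{1}{2}\psi_y^2 + \big(1-f(p,y)\big)\psi \Big)\, dp\,dy
\end{equation}
is convex and differentiable on $H^1(\TT)$. By (\ref{norm}) it is unchanged when a constant is added to $\psi$. On functions of mean zero, the Poincar\'e inequality gives $E(\psi) \ge \frac{\lambda}{2}\|\nabla\psi\|_{L^2}^2 - C\|\nabla\psi\|_{L^2}$. A continuous, convex and coercive functional on a Hilbert space attains its minimum, so $E$ has a minimizer $\psi \in H^1(\TT)$. It satisfies
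$$\de_p \big[ W_{\xi}(p,y,\psi_p) \big] + \psi_{yy} = 1 - f(p,y)$$
in the sense of distributions. Put $X = p + \psi_p$. Since $\de_p [G(p,y)] = f(p,y)$, the equation reads
\begin{equation} \label{EL}
\de_p \big[ G(X,y) \big] + \psi_{yy} = 1 \quad \textrm{on } \RR^2.
\end{equation}
For smooth $\psi$ this is (\ref{psi}).

\medskip
\noindent
\emph{Step 2: smoothness.} For $0<h\le 1$ define
$$\psi^h = \frac{\psi(p+h,y) - \psi(p,y)}{h}, \qquad a^h = \int_0^1 f\big( (1-s)X(p,y) + sX(p+h,y),\, y \big)\,ds.$$
Both functions are periodic, $\psi^h \in H^1(\TT)$ has mean zero, and $\lambda \le a^h \le \lambda^{-1}$. The difference quotient of $X$ in the $p$ direction is $1+\psi^h_p$, so that of $G(X,y)$ is $a^h(1+\psi^h_p)$. Taking the difference quotient of (\ref{EL}) gives the linear equation
\begin{equation} \label{lin}
\de_p \big[ a^h (1+\psi^h_p) \big] + \psi^h_{yy} = 0.
\end{equation}

The next lemma is standard. Its first part goes back to Morrey \cite{Mo}, and we give the proof by Widman's hole-filling argument \cite{Wi}.

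\begin{lemma} \label{lemmalin}
Let $a$ be measurable on $\TT$ with $\lambda \le a \le \lambda^{-1}$, and let $\zeta \in H^1(\TT)$ be a weak solution of $\de_p[a(1+\zeta_p)] + \zeta_{yy} = 0$ with mean zero.
\begin{enumerate}
\item[(i)] There are $\alpha \in (0,1)$ and $C$, depending only on $\lambda$, such that $\|\zeta\|_{C^{0,\alpha}(\TT)} \le C$.
\item[(ii)] If $a \in C^{k,\alpha}(\TT)$ for some $k \ge 0$, then $\zeta \in C^{k+1,\alpha}(\TT)$, with norm bounded in terms of $\lambda$, $k$ and $\|a\|_{C^{k,\alpha}(\TT)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemmalin}]
Testing the equation with $\zeta$ gives $\int_{\TT} (a\zeta_p^2 + \zeta_y^2) = -\int_{\TT} a\zeta_p$, and hence $\|\nabla\zeta\|_{L^2(\TT)} \le \lambda^{-2}$. The function $w = p + \zeta$ is a weak solution of
\begin{equation} \label{weq}
(a w_p)_p + w_{yy} = 0 \quad \textrm{on } \RR^2.
\end{equation}
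Let $B_r$ be the disc of radius $r$ about an arbitrary fixed point, and put $I(r) = \int_{B_r} |\nabla w|^2$. Then $I(1) \le C$, where $C$ denotes constants depending only on $\lambda$. Choose a cutoff function $\chi$ supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\chi| \le 2/r$. Let $c$ be the mean of $w$ on the annulus $B_{2r} \setminus B_r$. Testing (\ref{weq}) with $\chi^2(w-c)$, and using the Poincar\'e inequality on the annulus, we get
$$I(r) \le \frac{C}{r^2} \int_{B_{2r} \setminus B_r} (w-c)^2 \le C' \big( I(2r) - I(r) \big).$$
Thus $I(r) \le \frac{C'}{C'+1} I(2r) \le 4^{-\alpha} I(2r)$ for some $\alpha = \alpha(\lambda) \in (0,1)$. Iterating, we find $I(r) \le Cr^{2\alpha}$, and so $\int_{B_r} |\nabla w| \le Cr^{1+\alpha}$, for all discs of radius $r \le 1$. Morrey's lemma \cite[Theorem 7.19]{GT} states that such a bound implies $\mathrm{osc}_{B_r} w \le Cr^{\alpha}$. Since $\zeta$ has mean zero, (i) follows.

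Part (ii) is the interior Schauder estimate: if $a \ge \lambda$ belongs to $C^{k,\alpha}(\overline{B}_2)$, then every weak solution $w \in H^1(B_2)$ of (\ref{weq}) satisfies $\|w\|_{C^{k+1,\alpha}(\overline{B}_1)} \le K\|w\|_{H^1(B_2)}$, where $K$ depends only on $\lambda$, $k$, $\alpha$ and $\|a\|_{C^{k,\alpha}}$. See \cite[Theorem 8.32 and Corollary 8.36]{GT} for $k=0$, and \cite[Chapter 5]{GM} in general. Q.E.D.
\end{proof}

Apply the lemma to (\ref{lin}). By (i), the functions $\psi^h$ are bounded in $C^{0,\alpha}$ independently of $h$. They converge to $\psi_p$ in $L^2$ as $h \to 0$, so $\psi_p \in C^{0,\alpha}$ by the Arzel\`a-Ascoli theorem. If $\psi_p \in C^{k,\alpha}$, then the $a^h$ are bounded in $C^{k,\alpha}$ independently of $h$. By (ii) the $\psi^h$ are then bounded in $C^{k+1,\alpha}$, and so $\psi_p \in C^{k+1,\alpha}$. By induction $\psi_p$ is smooth, and (\ref{EL}) shows that $\psi_{yy}$ is smooth too. Thus $\psi_{pp} + \psi_{yy}$ is smooth, hence so is $\psi$, and (\ref{psi}) holds.

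\medskip
\noindent
\emph{Step 3: positivity.} We compare $X$ with its translates, as in the sliding method of Berestycki and Nirenberg \cite{BN}. Put
$$v^h = 1 + \psi^h_p = 1 + \int_0^1 \psi_{pp}(p+sh, y)\,ds.$$
The integral formulas for $v^h$ and $a^h$ define smooth functions of $(h,p,y)$ up to and including $h=0$. By the periodicity of $\psi$,
$$v^0 = 1+\psi_{pp}, \qquad v^1 \equiv 1, \qquad \int_{\TT} v^h = 1.$$
Differentiating (\ref{lin}) in $p$ gives
\begin{equation} \label{veq}
a^h v^h_{pp} + v^h_{yy} + 2a^h_p v^h_p + a^h_{pp} v^h = 0
\end{equation}
for $0<h \le 1$, and by continuity also for $h=0$. Hopf's maximum principle says that a nonnegative solution of a linear uniformly elliptic equation with bounded coefficients on a connected open set is either positive or identically zero. No sign condition on the zeroth order coefficient is needed for this (see \cite[Theorem 3.5]{GT} and the remark after it). Since $\int_{\TT} v^h = 1$, it follows that $\min_{\TT} v^h \neq 0$ for every $h \in [0,1]$. But $\min_{\TT} v^h$ is continuous in $h$ and equals $1$ at $h=1$. It is therefore positive at $h=0$, which says that $1+\psi_{pp}>0$. Q.E.D.
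\end{proof}

\section{Proof of the Main Theorem} \label{proofmain}

Let $\psi$ be given by Theorem \ref{thmpsi}, and set
$$x = p + \psi_p(p,y), \qquad v = 1+\psi_{pp}, \qquad b = \psi_{py}.$$
Since $v>0$ and $\psi_p$ is periodic, $(p,y) \mapsto (x,y)$ is a diffeomorphism of $\RR^2$ commuting with integer translations. Through it, $\psi$ and its derivatives, always taken with respect to $(p,y)$, become smooth $T^2$-invariant functions on $M$. In particular $dp = dx - d\psi_p$ is a $1$-form on $M$. Define
\begin{equation} \label{ansatz}
\ti{\omega} = \Omega + d\gamma, \qquad \gamma = \Big( \psi + \frac{1}{2}\psi_p^2 \Big) dx - \psi_p\, dt - \psi_y\, \theta.
\end{equation}
This form is closed, $T^2$-invariant and cohomologous to $\Omega$. We have
\begin{equation} \label{dpot}
d\Big( \psi + \frac{1}{2}\psi_p^2 \Big) = \psi_p\, (dp + d\psi_p) + \psi_y\, dy = \psi_p\, dx + \psi_y\, dy.
\end{equation}
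Since $d\theta = -dx \wedge dy$, the two terms $\pm\psi_y\, dx \wedge dy$ in $d\gamma$ cancel, leaving $d\gamma = -d\psi_p \wedge dt - d\psi_y \wedge \theta$. Hence
$$\ti{\omega} = dp \wedge dt + (dy - d\psi_y) \wedge \theta.$$
By the definition of $x$ and by (\ref{psi}),
\begin{equation} \label{dxdq}
dx = v\,dp + b\,dy, \qquad dy - d\psi_y = -b\,dp + fv\,dy,
\end{equation}
where $f = f(x,y)$. Applying $J$ to the first identity gives $dt - b\theta = v\,Jdp$. Therefore
\begin{equation} \label{diag}
\ti{\omega} = dp \wedge (dt - b\theta) + fv\, dy \wedge \theta = v\, dp \wedge Jdp + fv\, dy \wedge Jdy.
\end{equation}
The forms $dp$, $Jdp$, $dy$, $Jdy$ make up a coframe, and $v$ and $fv$ are positive. So
$$\ti{\omega}(\cdot, J\cdot) = v \big( (dp)^2 + (Jdp)^2 \big) + fv \big( (dy)^2 + (Jdy)^2 \big)$$
is a Riemannian metric, and $\ti{\omega}$ is a symplectic form compatible with $J$. Finally, (\ref{diag}) and (\ref{dxdq}) give
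$$\ti{\omega}^2 = 2fv\, dp \wedge dt \wedge dy \wedge \theta = 2f\, dx \wedge dt \wedge dy \wedge \theta = \sigma.$$
This proves existence.

For uniqueness we follow \cite{D}. Let $\ti{\omega}_1$ and $\ti{\omega}_2$ be two compatible symplectic forms satisfying (\ref{CY1}), not necessarily invariant. Then $\omega = \ti{\omega}_1 + \ti{\omega}_2$ is compatible with $J$, while $\beta = \ti{\omega}_1 - \ti{\omega}_2$ is exact, of type $(1,1)$, and satisfies $\beta \wedge \omega = 0$. At any point we can diagonalize the two Hermitian forms simultaneously:
$$\omega = \tau^1 \wedge J\tau^1 + \tau^2 \wedge J\tau^2, \qquad \beta = \mu_1\, \tau^1 \wedge J\tau^1 + \mu_2\, \tau^2 \wedge J\tau^2.$$
The condition $\beta \wedge \omega = 0$ says that $\mu_2 = -\mu_1$, and so $\beta^2 = -\mu_1^2\, \omega^2$. By Stokes' theorem $\int_M \beta^2 = 0$. Hence $\beta = 0$, and Theorem \ref{maintheorem} is proved. Q.E.D.

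\section{Further remarks and questions} \label{questions}

\noindent
(1) \ The argument also solves (\ref{MA}), and so reproves the case of Li's theorem needed for Theorem \ref{maintheorem} in \cite{FLSV}. Indeed, regard $u = -\psi - \frac{1}{2}\psi_p^2$ as a function of $(x,y)$. By (\ref{dpot}), $x + u_x = p$ and $y + u_y = y - \psi_y$. Then (\ref{dxdq}) gives
$$d(x+u_x) \wedge d(y+u_y) = f\, dx \wedge dy, \qquad 1+u_{xx} = 1/v > 0.$$
In terms of $u$, the $1$-form in (\ref{ansatz}) is $\gamma = -u\,dx + u_x\,dt + u_y\,\theta$, which is the primitive used in \cite{FLSV, V}.

\bigskip
\noindent
(2) \ Buzano, Fino and Vezzoni \cite{BFV} have solved the Calabi-Yau equation on $M$ assuming only $S^1$-invariance; see also \cite{TW2}. Our argument does not recover their result. It depends on the base being two-dimensional, since in higher dimensions the partial Legendre transform of the Monge-Amp\`ere equation is still fully nonlinear \cite{GP}. Is there a convex functional that plays the role of (\ref{E}) for $S^1$-invariant volume forms?

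\end{document}
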